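\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{{\cal L}}
\newcommand{\YY}{{\cal Y}}
\newcommand{\ZZ}{{\cal Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\sc Proof:} }{\hfill$\Box$\medskip}
\title{A short proof of Baier's theorem on the $p^{\lambda}$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}{\large\bf Abstract:}\end{center}
Baier proved an asymptotic formula for the number of primes $p\in(N,2N]$ for which $\{p^{\lambda}-\theta\}$ is small and $[p^{\lambda}]$ lies in a prescribed set. We give a short proof that uses only classical results on the zeta function. The mean value estimate on which the theorem depends is obtained for all shifts $\theta$ at once from the box principle. A different choice of parameter in the zero detection removes the optimisation over high moments, and it improves the exponent when $\theta$ is rational and $\lambda<3/44$.

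\section{Introduction}

It is not known whether $\{p^{1/2}\}<p^{-1/2}$ holds for infinitely many primes $p$; this is another form of the conjecture on primes $n^2+1$. Balog [Bal] and Harman [Ha1] reached the bound $p^{-1/4+\varepsilon}$, and Harman and Lewis [HaL] replaced $1/4$ by $0.262$.

For other exponents $\lambda$, Harman [Ha2] showed that one can require $\{p^\lambda\}$ to be small and also confine $[p^\lambda]$ to an arbitrary set ${\bf A}$ of positive integers. With a real shift $\theta$ included, the formula in question is
\begin{equation}\label{asym}
\sum_{\substack{N<n\le 2N\\ \{n^{\lambda}-\theta\}<\delta\\ [n^{\lambda}]\in{\bf A}}}\Lambda(n)
=\frac{\delta}{\lambda}\sum_{\substack{N^{\lambda}<n\le(2N)^{\lambda}\\ n\in{\bf A}}}n^{1/\lambda-1}
+O\left(\frac{\delta N}{(\log N)^B}\right),
\end{equation}
where $\Lambda$ is the von Mangoldt function. Harman combined zero density estimates with moments of Dirichlet polynomials. Baier went further by carrying these polynomials through the zero detection method as weights. His main result ([Ba1], Theorem 3) is as follows.

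\begin{theorem}[Baier]\label{baier}
Fix $\varepsilon,B>0$, $\lambda\in(0,1/2]$ and a real $\theta$, with $\lambda<5/19$ if $\theta$ is irrational. Put
\[
f(\lambda,k):=\min\left\{\frac5{12}-\frac{k+6}{6(k+1)}\,\lambda,\ \frac5{11}-\frac{5k+1}{11}\,\lambda\right\}.
\]
Let $F_\theta(\lambda):=\max_{k\ge1}f(\lambda,k)$, over integers $k$, for rational $\theta$, and $F_\theta(\lambda):=f(\lambda,1)$ for irrational $\theta$. Then {\rm(\ref{asym})} holds as $N\to\infty$, for every ${\bf A}$ and $N^{-F_\theta(\lambda)+\varepsilon\lambda}\le\delta\le1$.
\end{theorem}

In an addendum [Ba2], Baier removed the condition $\lambda<5/19$ by means of a fourth moment estimate for the Hurwitz zeta function. We prove the following statement, which contains both results.

\begin{theorem}\label{main}
Fix $\varepsilon,B>0$, $\lambda\in(0,1/2]$ and a real $\theta$. Put
\[
G_\theta(\lambda):=\begin{cases}
\min\left\{\frac5{12}-\frac{\lambda}{6},\ \frac5{11}-\lambda\right\}&\text{if $\theta$ is rational and $\lambda<1/11$,}\\[1ex]
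\frac5{12}-\frac{7\lambda}{12}&\text{otherwise.}
\end{cases}
\]
Then {\rm(\ref{asym})} holds as $N\to\infty$, uniformly in ${\bf A}$ and in $N^{-G_\theta(\lambda)+\varepsilon}\le\delta\le1$.
\end{theorem}

Section 2 compares the two theorems and their proofs. Sections 3 to 8 contain the proof of Theorem \ref{main}.

\section{Discussion of Theorem \ref{main}}

We have $f(\lambda,1)=5/12-7\lambda/12$, while
\[
f(\lambda,k)\le\min\{5/12-\lambda/6,\ 5/11-\lambda\}\qquad(k\ge2).
\]
This minimum exceeds $f(\lambda,1)$ exactly when $\lambda<1/11$. Hence $G_\theta\ge F_\theta$, and Theorem \ref{main} implies Theorem \ref{baier}. For rational $\theta$ and $\lambda<3/44$ we have $G_\theta>F_\theta$. Indeed, the displayed inequality is strict for $k\ge3$, and for $k=2$ it is strict when $\lambda<3/44$.

The general plan is taken from [Ha2] and [Ba1]. In particular, the weighted zero detection, the use of mixed mean values and the length of the mollifier are Baier's. The simplification comes from two changes.

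a) One needs the mean square of the product of an ordinary and a shifted Dirichlet polynomial. In [Ba1], the unshifted case rests on a theorem of Balog and Harman [BaH], and the shifted case combines two counting arguments with Harman's fourth moment bound from [Ha2]. The extension in [Ba2] uses the approximate functional equation of the Hurwitz zeta function. We replace all of this by Lemma \ref{count}. As in [Ba1], we group fractions by their denominators. The new step is that subtracting two nearby solutions, supplied by Dirichlet's box principle, eliminates the shift.

b) We sort the zeros by the size of their weights. For rational $\theta$ and small $\lambda$ we then choose the length of the detecting polynomial from the {\it unweighted} number of zeros in each class. With this choice the second and fourth powers of the weight suffice, whereas [Ba1] uses powers of order about $1/\lambda$. The parameter $k$ disappears, and so does the monotonicity analysis in Section 7 of [Ba1].

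\medskip
{\bf Remarks.} Heath-Brown [HB] proved related mean value estimates for sparse Dirichlet polynomials. For very small $\lambda$, a wider range of $\delta$ follows from the much deeper theorem of Guth and Maynard [GM] on primes in short intervals, which gives the exponent $13/30-\lambda$. Neither result is used here.

\section{Auxiliary results and outline of the method}

We may assume that $\varepsilon\le1/25$ and that $N$ is large. Implied constants may depend on $\lambda,\theta,\varepsilon,B$. We write $U\lessapprox V$ if $U\ll_\eta N^\eta V$ for every $\eta>0$, and $n\sim K$ for $K<n\le2K$. The non-trivial zeta zeros $\rho=\beta+i\gamma$ are always counted with multiplicity.

Let $h:=2$ if $\theta$ is rational and $\lambda<1/11$, and $h:=1$ otherwise. Put
\[
\LL:=\log N,\qquad L:=N^\lambda,\qquad T:=N^{\lambda+G_\theta(\lambda)-\varepsilon/2},\qquad X:=T/L^h.
\]
The definition of $G_\theta$ gives
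\begin{equation}\label{par1}
T^{12/5}\le N^{1-\varepsilon}L^h,\qquad T\le N^{5/8},\qquad TL^{-1/2}\le N^{5/11},\qquad X\ge N^{1/10},
\end{equation}
and also
\begin{equation}\label{par2}
T^{11/5}\le N^{1-\varepsilon},\qquad X\ge N^{1/4}\qquad\text{if }h=2.
\end{equation}

We quote four classical results, all of which can be found in [Ivi].

\begin{proposition}[explicit formula]\label{explicit}
For $2\le U\le x$,
\[
\sum_{n\le x}\Lambda(n)=x-\sum_{|\gamma|\le U}\frac{x^\rho}{\rho}+O\left(\frac{x\log^2x}{U}\right).
\]
For real $t$, there are $O(\log(|t|+2))$ zeros with $|\gamma-t|\le1$.
\end{proposition}

\begin{proposition}[Vinogradov, Korobov]\label{free}
There is a constant $C>0$ such that every zero satisfies $\beta\le1-C(\log|\gamma|)^{-2/3}(\log\log|\gamma|)^{-1/3}$.
\end{proposition}

\begin{proposition}[Ingham, Huxley]\label{density}
For $U\ge2$, the number ${\bf N}(\sigma,U)$ of zeros with $\beta\ge\sigma$ and $|\gamma|\le U$ satisfies
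\[
{\bf N}(\sigma,U)\ll\begin{cases}U^{3(1-\sigma)/(2-\sigma)}\log^5U&(1/2\le\sigma\le3/4),\\
U^{3(1-\sigma)/(3\sigma-1)}\log^{44}U&(3/4\le\sigma\le1).\end{cases}
\]
\end{proposition}

\begin{proposition}\label{fourth}
For $U\ge2$ we have $\int_{-U}^U|\zeta(1/2+it)|^4\,dt\ll U\log^4U$.
\end{proposition}

By a {\it weight} we mean a function
\[
W(s)=\frac1L\sum_{y\in\YY}\left(\frac yL\right)^{s/\lambda},\qquad \YY\subseteq(\mathbb Z+\theta)\cap[L/2,2L].
\]
Clearly $W(\rho)\ll1$. For an interval $I$ we define
\[
S_W(I):=\sum_{|\gamma|\le T,\ \beta\in I}N^{\beta-1}|W(\rho)|.
\]
Section 4 reduces Theorem \ref{main} to the bound
\begin{equation}\label{goal}
S_W([0,1])\ll\LL^{-B},
\end{equation}
uniformly in $W$. Section 5 treats the zeros with $\beta\le0.52$ or $\beta>0.98$, and Sections 6 and 7 treat the rest. Apart from its size, all we use about $W$ is the following discrete form of the mean value estimates of [BaH], [Ba1] and [Ba2]. We prove it from first principles in Section 8.

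\begin{theorem}\label{mean}
Let $W$ be a weight, let $1/2\le K\le N^2$, and let
\[
P(s)=\frac1K\sum_{n\sim K}b_n\left(\frac nK\right)^{-s},\qquad|b_n|\le1.
\]
Then for each integer $j$ with $0\le j\le h$,
\[
\sum_{|\gamma|\le T}\ \max_{0\le a\le1}|P(a+i\gamma)|^2\,|W(\rho)|^{2j}\lessapprox1+\frac{T}{KL^j}.
\]
\end{theorem}

\section{Passage to a weighted sum over zeta zeros}

\begin{lemma}\label{reduce}
If {\rm(\ref{goal})} holds uniformly for all weights, then so does Theorem \ref{main}.
\end{lemma}

\begin{proof}
Let $E$ be the set of real $x\in(N,2N]$ with $\{x^\lambda-\theta\}<\delta$ and $[x^\lambda]\in{\bf A}$. It is a union of $O(L)$ intervals, so Proposition \ref{explicit} gives
\[
\sum_{n\in E}\Lambda(n)=|E|-\sum_{|\gamma|\le T}\int_Ex^{\rho-1}\,dx+O\left(\frac{LN\LL^2}{T}\right).
\]
The error is $O(\delta N^{1-\varepsilon/2}\LL^2)$. In each interval $[n,n+1)$, the numbers $u$ with $\{u-\theta\}<\delta$ have measure $\delta$. The substitution $u=x^\lambda$ therefore shows that $|E|$ equals the main term of (\ref{asym}) up to $O(\delta N/L)$.

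For each $x\in E$ there is a unique $y\in\mathbb Z+\theta$ with $y\le x^\lambda<y+\delta$. Then $L/2\le y\le2L$, and $x=y^{1/\lambda}e^v$ with $0\le v\le2\delta/(\lambda L)$. Let $\YY_v$ be the set of $y$ that occur with a given $v$, and let $W_v$ be the corresponding weight. Then
\[
\int_Ex^{\rho-1}\,dx=LN^\rho\int_0^{2\delta/(\lambda L)}e^{v\rho}\,W_v(\rho)\,dv.
\]
Hence the sum over zeros is $\ll\delta N\sup_vS_{W_v}([0,1])$.
\end{proof}

\section{Estimation of $S_W$ for $\beta\le0.52$ and for $\beta>0.98$}

\begin{lemma}\label{outer}
We have $S_W([0,0.52])+S_W((0.98,1])\ll\LL^{-B}$.
\end{lemma}

\begin{proof}
Theorem \ref{mean} with $K=1/2$, $b_1=1$ and $j=1$ gives $\sum_{|\gamma|\le T}|W(\rho)|^2\lessapprox T/L$. By the Cauchy--Schwarz inequality and (\ref{par1}),
\[
S_W([0,0.52])\lessapprox N^{-0.48}\,TL^{-1/2}\le N^{-0.02}.
\]

For $\sigma\ge0.98$, Proposition \ref{density} and $T\le N^{5/8}$ give ${\bf N}(\sigma,T)\ll N^{0.97(1-\sigma)}\LL^{44}$. By Proposition \ref{free}, all our zeros have $\beta\le1-\LL^{-3/4}$. Dividing them into strips of width $1/\LL$ and using $W(\rho)\ll1$, we get
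\[
S_W((0.98,1])\ll\LL^{45}\exp(-0.03\,\LL^{1/4})\ll\LL^{-B}.
\]
\end{proof}

\section{Detection of zeros with a given weight}

\begin{lemma}\label{detect}
Let $0.52\le\sigma\le0.98$, $1\le Y\le N$ and $V>0$. Let $\ZZ$ be a collection of $R\ge1$ zeros with $\beta\ge\sigma$, $\LL^2<|\gamma|\le T$ and $|W(\rho)|\ge V$. Then either
\begin{equation}\label{one}
R^{3/2}V^{2h}\lessapprox T^{3/2}L^{-h}Y^{1-2\sigma},
\end{equation}
or there is a $K$ with $X\le K\le Y\LL^2$ such that
\begin{equation}\label{two}
RV^{2h}\lessapprox K^{2-2\sigma}\qquad\text{and}\qquad R\lessapprox K^{2-2\sigma}+TK^{1-2\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
We begin with the standard detector ([Ivi], Chapter 11). Put $M(s):=\sum_{n\le X}\mu(n)n^{-s}$ and write $\zeta(s)M(s)=\sum a(n)n^{-s}$. Then $a(1)=1$, $a(n)=0$ for $1<n\le X$, and $|a(n)|\le d(n)$, the divisor function. For $\rho\in\ZZ$,
\[
e^{-1/Y}+\sum_{n>X}a(n)n^{-\rho}e^{-n/Y}=\frac1{2\pi i}\int_{(2)}(\zeta M)(\rho+z)\,Y^z\,\Gamma(z)\,dz.
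\]
Move the line to ${\rm Re}\,z=1/2-\beta$, where $\Gamma(z)\ll e^{-|{\rm Im}\,z|}$. The pole at $z=0$ is cancelled by $\zeta(\rho)=0$. The residue at $z=1-\rho$ is $o(1)$ because $|\gamma|>\LL^2$. The parts with $n>Y\LL^2$ or $|{\rm Im}\,z|>\LL^2$ are also $o(1)$. So every $\rho\in\ZZ$ satisfies at least one of
\begin{align}
\int_{-\LL^2}^{\LL^2}|(\zeta M)(1/2+i\gamma+iv)|\,dv&\gg Y^{\sigma-1/2},\label{type1}\\
\Big|\sum_{X<n\le Y\LL^2}a(n)e^{-n/Y}n^{-\rho}\Big|&\gg1.\label{type2}
\end{align}

Suppose that (\ref{type1}) holds for at least $R/2$ of the zeros. Propositions \ref{explicit} and \ref{fourth} give
\[
\sum_{\rho\in\ZZ}\int_{-\LL^2}^{\LL^2}|\zeta(1/2+i\gamma+iv)|^4\,dv\lessapprox T.
\]
Split $M$ into blocks $n\sim K$ with $K\le X$, and absorb $n^{-iv}$ into the coefficients. Theorem \ref{mean} with $j=h$ gives, uniformly in $v$,
\[
\sum_{\rho\in\ZZ}|M(1/2+i\gamma+iv)|^2|W(\rho)|^{2h}\lessapprox\max_{K\le X}\,(K+T/L^h)\ll X.
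\]
Multiply (\ref{type1}) by $|W(\rho)|^h$, sum over the zeros that satisfy it, and apply H\"older's inequality with exponents $4,4,2$. This gives
\[
RV^hY^{\sigma-1/2}\lessapprox R^{1/4}T^{1/4}X^{1/2},
\]
which is (\ref{one}).

Otherwise (\ref{type2}) holds for at least $R/2$ of the zeros. Then a single block $n\sim K$ of that sum, with $X\le K\le Y\LL^2$, has modulus $\gg1/\LL$ at $\gg R/\LL$ zeros. At these zeros the block has modulus $\lessapprox K^{1-\sigma}|P(\rho)|$, for one polynomial $P$ as in Theorem \ref{mean}. Hence
\[
RV^{2j}\lessapprox K^{2-2\sigma}\left(1+\frac{T}{KL^j}\right)\qquad(j=0,h).
\]
Since $K\ge X=T/L^h$, this is (\ref{two}).
\end{proof}

\section{Estimation of $S_W$ for $0.52<\beta\le0.98$}

Together with Lemma \ref{outer}, the next lemma proves (\ref{goal}) and hence Theorem \ref{main}.

\begin{lemma}\label{middle}
We have $S_W((0.52,0.98])\ll N^{-c}$ for some $c=c(\varepsilon)>0$.
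\end{lemma}

\begin{proof}
The zeros with $|\gamma|\le\LL^2$ or $|W(\rho)|<1/N$ contribute $\lessapprox N^{-0.02}$. Divide the others into $O(\LL^2)$ classes of the form
\[
\sigma\le\beta<\sigma+1/\LL,\qquad V\le|W(\rho)|<2V,
\]
with $0.52\le\sigma\le0.98$ and $V\ll1$. It suffices to show, for a class of $R\ge1$ zeros, that
\begin{equation}\label{aim}
RV\lessapprox N^{1-\sigma-c'}\qquad\text{with }c'=c'(\varepsilon)>0.
\end{equation}

Define $Z\ge1$ by $R=Z^{2-2\sigma}$, and put $x:=3-4\sigma$. Proposition \ref{density} says that $Z^{1+x/5}\lessapprox T^{6/5}$ if $x\ge0$, and that $Z^{1-3x/5}\lessapprox T^{6/5}$ if $x\le0$. Whatever the sign of $x$, we therefore have
\begin{equation}\label{Z}
Z^{1+\kappa x}\lessapprox T^{6/5}\qquad(-3/5\le\kappa\le1/5).
\end{equation}
The values $\kappa=0$ and $\kappa=-1/3$ give $Z\lessapprox T^{6/5}\le N^{3/4}$ and $Z^\sigma\lessapprox T^{9/10}$.

\medskip
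{\it The case $h=1$.} Apply Lemma \ref{detect} with $Y:=N^{1-\varepsilon/2}/Z$. If (\ref{one}) holds, then by (\ref{par1})
\[
(RV)^2\lessapprox T^{3/2}L^{-1}Z^\sigma N^{1-2\sigma+\varepsilon/2}\lessapprox T^{12/5}L^{-1}N^{1-2\sigma+\varepsilon/2}\le N^{2-2\sigma-\varepsilon/2}.
\]
If (\ref{two}) holds, then
\[
(RV)^2\lessapprox(ZY)^{2-2\sigma}\le N^{2-2\sigma-\varepsilon/50}.
\]
Either bound gives (\ref{aim}).

\medskip
{\it The case $h=2$.} If $Z\le N^{0.49}$, then (\ref{aim}) follows from $RV\ll R$. So let $Z>N^{0.49}$, and apply Lemma \ref{detect} with $Y:=ZN^{-\varepsilon/2}$. We use (\ref{Z}) with $\kappa=1/5$ if $x\ge0$, and with $\kappa=-3/5$ if $x<0$.

If (\ref{one}) holds, we multiply it by $R^{5/2}$ and obtain
\begin{equation}\label{A}
(RV)^4\lessapprox N^{\varepsilon/2}T^{3/2}L^{-2}Z^{(3+7x)/4}\lessapprox N^{\varepsilon/2}T^{12/5}L^{-2}\big(Z^{(7-3\kappa)/4}\big)^x.
\end{equation}
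If (\ref{two}) holds, then $K^{2-2\sigma}\le RN^{-\varepsilon/50}\LL^2$ by the choice of $Y$. The second bound in (\ref{two}) thus reduces to $R\lessapprox TK^{1-2\sigma}$, and
\begin{equation}\label{B}
(RV)^4=R^2\cdot R\cdot RV^4\lessapprox Z^{1+x}\,TK^x\lessapprox T^{11/5}\big(Z^{1-\kappa}K\big)^x.
\end{equation}

Consider the two expressions raised to the power $x$ in (\ref{A}) and (\ref{B}).
\begin{itemize}
\item If $x\ge0$, they are $Z^{8/5}$ and $Z^{4/5}K$. By (\ref{par2}), both are $\lessapprox Z^{9/5}\lessapprox T^{54/25}\le N^{54/55}$.
\item If $x<0$, they are $Z^{11/5}$ and $Z^{8/5}K$. Both exceed $N$, because $Z>N^{0.49}$ and $K\ge X\ge N^{1/4}$.
\end{itemize}
In each case the $x$-th power is at most $N^x$. Now (\ref{par1}) and (\ref{par2}) give
\[
(RV)^4\lessapprox N^{1+x-\varepsilon/2}=N^{4(1-\sigma)-\varepsilon/2},
\]
which proves (\ref{aim}).
\end{proof}

\section{Proof of Theorem \ref{mean}}

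\begin{lemma}\label{count}
Let $K\ge1/2$, $Q\ge1$, $T>16Q$ and $\xi\in\mathbb R$. The number of solutions of
\begin{equation}\label{ineq}
\left|\frac1\lambda\log\frac y{y'}-\log\frac n{n'}\right|\le\frac1T
\end{equation}
in integers $n,n'\sim K$ and numbers $y,y'\in(\mathbb Z+\xi)\cap[Q/4,4Q]$ is
\[
\ll_\lambda\left(KQ+K^2Q^2/T\right)\log(4K)\log(2Q).
\]
\end{lemma}

\begin{proof}
For a fraction $u\in(1/2,2)$, let $r(u)$ be the number of pairs $(y,y')$ with $|y/y'-u^\lambda|\le2/T$. Every solution of (\ref{ineq}) gives such a pair with $u=n/n'$. We claim that, for each integer $r\ge1$, the numbers $u^\lambda$ with $r(u)\ge r$ are covered by
\begin{equation}\label{cover}
O(Q^2/r^2)\text{ intervals of total length }O\big(Q^2/(rT)\big).
\end{equation}

For $r=1$, take intervals centred at the ratios $y/y'$. Let $r\ge2$. A pair counted by $r(u)$ satisfies $|y-u^\lambda y'|\le8Q/T<1/2$, so $y'$ determines $y$. By the box principle, two of the pairs have second coordinates differing by at most $8Q/r$. Their difference is a pair of {\it integers} $(m,m')$ with
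\[
1\le m'\le\frac{8Q}r,\qquad0\le m\le2m',\qquad\left|u^\lambda-\frac m{m'}\right|\le\frac{16Q}{Tm'}.
\]
Each $m'$ contributes $O(m')$ intervals of total length $O(Q/T)$. This proves (\ref{cover}).

Now consider the fractions $u$ whose reduced denominator lies in $[H,2H)$. There are $O(H^2)$ of them, each equals $n/n'$ for $O(K/H)$ pairs $(n,n')$, and the numbers $u^\lambda$ are $\gg H^{-2}$ apart. By (\ref{cover}), the number of these $u$ with $r\le r(u)<2r$ is
\[
\ll\min\left\{H^2,\ \frac{Q^2}{r^2}+\frac{H^2Q^2}{rT}\right\}\le\frac{HQ}r+\frac{H^2Q^2}{rT}.
\]
They account for $O(KQ+KHQ^2/T)$ solutions of (\ref{ineq}). It remains to sum over the powers of two $H\le2K$ and $r\ll Q$.
\end{proof}

We now deduce Theorem \ref{mean}. The function $(\sin(t/2T)/(t/2T))^2$ is $\gg1$ on $[-2T,2T]$. Its Fourier transform is $O(T)$ and vanishes outside $[-1/T,1/T]$. So for any finite family of real frequencies $\nu$,
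\begin{equation}\label{fejer}
\int_{-2T}^{2T}\Big|\sum_\nu c_\nu e^{i\nu t}\Big|^2dt\ll T\sum_{|\nu-\nu'|\le1/T}|c_\nu c_{\nu'}|.
\end{equation}
We claim that, uniformly for complex $|z|,|w|\le3$,
\begin{equation}\label{cont}
\int_{-2T}^{2T}|P(z+it)|^2\,|W(w+it)|^{2j}\,dt\lessapprox1+\frac T{KL^j}\qquad(0\le j\le h).
\end{equation}
The shifts $z,w$ change the coefficients only by bounded factors. For $j=0$, (\ref{cont}) follows from (\ref{fejer}), since $|\log(n/n')|\le1/T$ has $O(K+K^2/T)$ solutions. For $j=1$, it follows from (\ref{fejer}) and Lemma \ref{count} with $Q=L$ and $\xi=\theta$. If $j=2$, then $\theta$ is rational, with denominator $q$, say. With $Q=(qL)^2$ we have
\[
W(s)^2=\frac{q^2}Q\sum_{\substack{m\in\mathbb Z\\Q/4\le m\le4Q}}c_m\left(\frac mQ\right)^{s/\lambda},\qquad0\le c_m\le d(m),
\]
and we apply (\ref{fejer}) and Lemma \ref{count} with $\xi=0$. In both applications $T>16Q$, because $T/L^h\ge N^{1/10}$.

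Finally, let $0\le a\le1$ and $|t-\gamma|\le1$. The points $a+i\gamma$ and $\rho$ both lie within distance $2$ of $it$. Cauchy's integral formula for $P$ and $W^j$, followed by the Cauchy--Schwarz inequality, gives
\[
|P(a+i\gamma)|^2|W(\rho)|^{2j}\ll\oint_{|z|=3}\oint_{|w|=3}|P(z+it)|^2\,|W(w+it)|^{2j}\,|dw|\,|dz|.
\]
Take the maximum over $a$, integrate over $|t-\gamma|\le1$, and sum over the zeros with $|\gamma|\le T$. Each $t$ occurs for $O(\LL)$ zeros, so (\ref{cont}) completes the proof of Theorem \ref{mean}. \hfill$\Box$

\end{document}
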